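# Volumes of differences of nef classes by iterating the Calabi–Yau theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of Tosatti's 2015 lower bound for the volume of a difference of two nef classes on a compact Kähler manifold. We solve a sequence of Calabi–Yau equations, each built from the previous solution, and average the solutions. The errors telescope. Adding one term to the recursion gives the sharp transcendental Morse inequality, first proved by Tosatti in 2026. Neither proof uses the Hahn–Banach theorem, Gauduchon metrics, mass concentration or regularization of currents.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Following Boucksom [1], the volume of a real $(1,1)$-class is the supremum of $\int_X S_{ac}^n$ over the closed positive currents $S$ in the class, where $S_{ac}$ is the absolutely continuous part of $S$. The volume is $0$ if there is no such current.

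Let $\alpha,\beta$ be closed real $(1,1)$-forms whose classes are nef, and put
$$V=\int_X\alpha^n,\qquad W=n\int_X\alpha^{n-1}\wedge\beta .$$
Both numbers are nonnegative. Our first aim is a simpler proof of the main theorem of [15].

**Theorem 1** (Tosatti [15, Theorem 1.1]). *If $V>W$, then*
$$\operatorname{Vol}(\alpha-\beta)\ \ge\ \frac{(V-W)^n}{V^{n-1}}\ >\ 0 .$$
*In particular, $\operatorname{Vol}(\alpha-\beta)\ge\int_X\alpha^n-n^2\int_X\alpha^{n-1}\wedge\beta$.*

The same method proves the following stronger bound, conjectured by Boucksom, Demailly, Păun and Peternell [2, Conjecture 10.1(ii)].

**Theorem 2** (Tosatti [16]). *One has*
$$\operatorname{Vol}(\alpha-\beta)\ \ge\ \int_X\alpha^n-n\int_X\alpha^{n-1}\wedge\beta .$$

### Previous work

Demailly and Păun [6] proved by mass concentration that a nef class with $V>0$ contains a Kähler current. Chiose [4] found a shorter proof using Lamari's duality lemma [9]. That lemma uses the Hahn–Banach theorem to produce a current from integral inequalities tested against all Gauduchon metrics. Xiao [18] applied this method to differences of nef classes. Popovici [12] refined it to show that $[\alpha-\beta]$ contains a Kähler current whenever $V>W$.

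The proof of Theorem 1 in [15] is the effective form of Popovici's argument; see also [13]. It is the simplest earlier proof that I know.

Theorem 2 was proved for projective $X$ by Witt Nyström [17], and in general by Tosatti [16]. The general proof combines mass concentration along a Lebesgue null set with a nonlinear version of Lamari's lemma. Liu, Ma, Marinescu and Qin [10] have since obtained the strong form of the Morse inequality, unconditionally for projective manifolds and in some other cases, and in general under a nonvanishing hypothesis. They use heat kernels together with the Hahn–Banach argument of [16].

### What is new

The statements above are known. The contribution of this note is their proof, which constructs the current directly and removes the duality argument. For Theorem 1 we use the recursion
$$\frac WV\,\alpha_{k+1}^n=n\,\alpha_k^{n-1}\wedge\beta$$
among Kähler forms in $[\alpha]$, and take a weak limit of the averages of the $\alpha_k$. We need neither convergence of the recursion nor any a priori estimate for its solutions.

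| Ingredient | Theorem 1 in [15] | Theorem 2 in [16] | Both theorems here |
|---|---|---|---|
| Calabi–Yau theorem | yes | yes | yes |
| Weak compactness of positive currents | no | yes | yes |
| Hahn–Banach separation | yes | yes | no |
| Gauduchon metrics, roots of positive $(n-1,n-1)$-forms [11] | yes | yes | no |
| Integral Cauchy–Schwarz estimate | yes | yes | no |
| Currents on null sets, regularization, mass concentration | no | yes | no |

### Tools

The only substantial result we quote is one that [15] and [16] also quote.

**Calabi–Yau theorem** [19]. *If $\alpha$ is a Kähler form and $\nu$ is a smooth positive volume form with $\int_X\nu=\int_X\alpha^n$, then there is a Kähler form $\alpha'\in[\alpha]$ with $(\alpha')^n=\nu$.*

We also use two basic facts about currents, whose coefficients in the positive case are measures [5, Ch. III, §1].

- A sequence of closed positive $(1,1)$-currents in a fixed class has constant mass. It therefore has a weakly convergent subsequence, whose limit is a closed positive current in the same class.
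- If $S\ge\gamma$ for a smooth form $\gamma$, then $S_{ac}\ge\gamma$ almost everywhere.

For real $(1,1)$-forms $h>0$ and $\theta$, we write $\operatorname{tr}_h\theta=n\,\theta\wedge h^{n-1}/h^n$. This is the sum of the eigenvalues of $\theta$ with respect to $h$. Their product is $\theta^n/h^n$.

## 2. Proof of Theorem 1

Adding $\varepsilon[\omega]$ to both classes makes them Kähler and leaves their difference unchanged. Since $V$ and $W$ depend continuously on $\varepsilon$, we may assume that $\alpha$ and $\beta$ are Kähler forms. Put $c=W/V\in(0,1)$.

**Iterate.** Set $\alpha_0=\alpha$. By the Calabi–Yau theorem, choose Kähler forms $\alpha_1,\alpha_2,\ldots\in[\alpha]$ successively so that
$$c\,\alpha_{k+1}^n=n\,\alpha_k^{n-1}\wedge\beta. \tag{1}$$
This is possible because the right side is a smooth positive volume form with integral $W=cV$.

Put $s_k=\alpha_k^n/\alpha_{k+1}^n$. Then (1) says that $\operatorname{tr}_{\alpha_k}(s_k\beta)=c$. Each eigenvalue of a positive form is at most its trace, so
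$$c\,\alpha_k\ \ge\ s_k\beta\ \ge\ (1+\log s_k)\,\beta. \tag{2}$$

**Average.** The logarithms telescope. Since $\log x\le x$,
$$\frac1N\sum_{k=0}^{N-1}\log s_k=-\frac1N\log\frac{\alpha_N^n}{\alpha^n}\ \ge\ -e_N,
\qquad\text{where } e_N:=\frac1N\,\frac{\alpha_N^n}{\alpha^n}. \tag{3}$$
The positive functions $e_N$ tend to $0$ in $L^1$, because $\int_X e_N\,\alpha^n=V/N$.

Let $\bar\alpha_N=\frac1N\sum_{k=0}^{N-1}\alpha_k$. A subsequence of these Kähler forms converges weakly to a closed positive current $T\in[\alpha]$. By (2) and (3) we have $c\,\bar\alpha_N\ge(1-e_N)\beta$, and hence
$$c\,T\ge\beta .$$

**Conclude.** The closed current $S=(cT-\beta)+(1-c)\alpha$ lies in $[\alpha-\beta]$ and satisfies $S\ge(1-c)\alpha$. Therefore
$$\operatorname{Vol}(\alpha-\beta)\ \ge\ \int_X S_{ac}^n\ \ge\ (1-c)^nV=\frac{(V-W)^n}{V^{n-1}} .$$
The last assertion of the theorem follows from $(1-c)^n\ge1-nc$. ∎

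The current $S$ is a Kähler current. So this argument also proves Popovici's criterion and, starting from $\beta=0$, the theorem of Demailly and Păun quoted above.

## 3. Proof of Theorem 2

We may assume that $V>W$ and, as before, that $\alpha$ and $\beta$ are Kähler forms. Fix any smooth positive volume form $\mu$ with $\int_X\mu=V-W$. It suffices to construct a closed positive current $S\in[\alpha-\beta]$ with
$$S_{ac}^n\ge\mu\quad\text{almost everywhere}. \tag{4}$$

**Iterate.** Set $\alpha_0=\alpha$, and choose Kähler forms $\alpha_{k+1}\in[\alpha]$ with
$$\alpha_{k+1}^n=n\,\alpha_k^{n-1}\wedge\beta+\mu. \tag{5}$$
The right side has integral $V$, so the Calabi–Yau theorem applies. Define $s_k$, $e_N$, $\bar\alpha_N$ and $T$ from this sequence as in Section 2. Inequality (3) and the convergence $e_N\to0$ in $L^1$ remain valid, since they did not use (1).

At a point of $X$, let $t_1,\dots,t_n>0$ be the eigenvalues of $s_k\beta$ with respect to $\alpha_k$. By (5),
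$$\sum_i t_i=\frac{n\,\alpha_k^{n-1}\wedge\beta}{\alpha_{k+1}^n}=1-\frac{\mu}{\alpha_{k+1}^n}<1 .$$
Hence the form $\gamma_k:=\alpha_k-s_k\beta$ is positive, and
$$\gamma_k^n=\Big(\prod_i(1-t_i)\Big)\alpha_k^n\ \ge\ \Big(1-\sum_i t_i\Big)\alpha_k^n=s_k\,\mu. \tag{6}$$
Moreover,
$$\alpha_k-\beta=\gamma_k+(s_k-1)\beta\ \ge\ \gamma_k+(\log s_k)\,\beta. \tag{7}$$

**Average.** Since $\gamma_k>0$, inequalities (7) and (3) give $\bar\alpha_N-\beta\ge-e_N\beta$. Thus $S:=T-\beta$ is a closed positive current in $[\alpha-\beta]$.

To pass to the limit in (6), we replace the determinant by traces. Let $h$ be a smooth positive $(1,1)$-form on a coordinate chart $U$, with $h^n=\mu$. Applying $x\ge1+\log x$ to the eigenvalues of $\gamma_k$ with respect to $h$, and then using (6), we get
$$\operatorname{tr}_h\gamma_k\ \ge\ n+\log\frac{\gamma_k^n}{\mu}\ \ge\ n+\log s_k .$$
By (7), it follows that $\operatorname{tr}_h(\alpha_k-\beta)\ge n+(1+\operatorname{tr}_h\beta)\log s_k$. Averaging and using (3) gives
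$$\operatorname{tr}_h(\bar\alpha_N-\beta)\ \ge\ n-(1+\operatorname{tr}_h\beta)\,e_N .$$
In the limit, $S\wedge h^{n-1}\ge\mu$ as measures on $U$. Taking absolutely continuous parts,
$$\operatorname{tr}_h S_{ac}\ge n\quad\text{almost everywhere on }U. \tag{8}$$

**Conclude.** Apply (8) to the countably many forms $h=(\mu/q^n)^{1/n}q$, where $q$ is a positive $(1,1)$-form on $U$ with constant coefficients in $\mathbb Q+i\mathbb Q$. By density, for almost every $x\in U$ the semipositive form $A=S_{ac}(x)$ satisfies $\operatorname{tr}_hA\ge n$ for *every* positive form $h$ at $x$ with $h^n=\mu(x)$.

At such a point, take $A_\delta=A+\delta\omega$ with $\delta>0$, and $h=(\mu/A_\delta^n)^{1/n}A_\delta$. Then
$$n\ \le\ \operatorname{tr}_hA\ \le\ \operatorname{tr}_hA_\delta=n\,(A_\delta^n/\mu)^{1/n}.$$
Letting $\delta\to0$ gives $A^n\ge\mu(x)$. Finitely many charts cover $X$, so (4) holds, and
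$$\operatorname{Vol}(\alpha-\beta)\ \ge\ \int_X S_{ac}^n\ \ge\ \int_X\mu=V-W. \qquad ∎$$

## 4. Remarks and credits

**Why we average.** A fixed point of (1) is a Kähler form $\chi\in[\alpha]$ with $\operatorname{tr}_\chi\beta=c$. This is the $J$-equation of Donaldson [7] and Chen [3]. Since $c<1$, a solution would satisfy $\chi>\beta$, so the class $[\alpha-\beta]$ would be Kähler.

This can fail. On the blow-up of $\mathbb P^2$ at a point, let $H$ be the pulled-back hyperplane class and $E$ the exceptional curve. Take $[\alpha]=H+\varepsilon[\omega]$ and $[\beta]=\frac14(H-E)+\varepsilon[\omega]$. Then $V>W$ for small $\varepsilon>0$, but $[\alpha-\beta]\cdot E=-\frac14$. So the recursion need not have a fixed point. Averaging recovers, for a current, the inequality $c\chi\ge\beta$ that a fixed point would satisfy.

**Borrowed ideas.**

- Bounding an eigenvalue by the trace, as in (2), is also the pointwise step in [12] and [15].
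- A Monge–Ampère equation whose right side is a fixed volume form plus a term built from $[\beta]$ appears in [16], following the appendix of [2]. The pointwise goal (4) is also that of [16]. There the second term involves a test Gauduchon metric, whereas in (5) it involves the previous solution.
- Solving a sequence of Calabi–Yau equations recursively is familiar from the Ricci iteration [14], which has a different right side and purpose.
- Describing the determinant through traces is classical; see Gaveau [8]. The end of Section 3 is a direct substitute for Boucksom's semicontinuity result [1, Proposition 2.1].
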